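\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
{\Large\bf Gravitational Waves in Fixed-Target Collisions with a Kerr Particle, to All Orders in Energy and Spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A null particle, or a plane null shell, collides with a particle at rest which carries all multipole moments of the Kerr metric. We find the emitted gravitational wave to first order in the mass of the target and to all orders in both the energy of the projectile and the spin of the target. The solution rests on a stress-energy tensor with Kerr multipoles which is exactly conserved in the shockwave geometry. Away from the future light cone of the collision the spin series sums to a two-dimensional integral of an elementary function, and it does not depend on contact terms in the source. On the cone there is a secondary spherical shockwave. Its leading amplitude at each order in spin is found in closed form and has no nonlinear corrections in the energy. Spin makes the strain itself discontinuous. The amplitude agrees with the known Kerr Compton amplitude through fourth order in spin.
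\end{abstract}

\section{Introduction}

Ultrarelativistic collisions are among the few gravitational two-body problems that can be followed to all orders in Newton's constant. The field of a null particle is an exact plane-fronted shockwave \cite{AS}, and it acts on other fields by a shift of the advanced time \cite{tHooft}.

Fursaev and Tainov \cite{FT} studied the collision of a null particle of energy $E$ with a spinless mass $M$ at rest. To first order in $M$ and in $E$ they obtained the flux of gravitational radiation. They also found a secondary spherical shockwave, emitted when the plane front reaches the mass. A target with angular momentum is one of the extensions they propose.

For a spinless target the dependence on $E$ is now known exactly. Bohnenblust, Eriksen, Hoogeveen, Jakobsen and Plefka \cite{BEHJP} obtained the waveform as a two-dimensional integral. The radiated momentum was found there and by Saavedra \cite{Saavedra}. Related results for two ultrarelativistic bodies are given in \cite{DEath,GV,Rosi}. None of these works includes spin. Waveforms resummed in spin are known at the leading order in Newton's constant \cite{spinning}. In the Regge limit they follow from a complex shift of the impact parameter \cite{Alessio}.

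In this work we keep all orders in the energy and in the spin together. The main difficulty is the target. Its multipoles couple to the curvature, which is a delta-function on the front, and its stress-energy tensor must stay conserved in that field. We show that all Kerr multipoles can be attached to a single geodesic, displaced from the centre of the Kerr field, in an exactly conserved way. The radiation problem then reduces to one scalar equation.

The main results are the waveform (\ref{main}), its sum over spin (\ref{sum}), and the amplitude of the spherical shockwave (\ref{shock}). They hold for a general profile of the projectile. At zero spin they reduce to results of \cite{BEHJP} and, at first order in $E$, of \cite{FT}, up to a normalization noted below.

Section \ref{s2} sets up the scalar equation, the source and the Cauchy data. Section \ref{s3} gives the solution and describes the radiation and the spherical shockwave. Section \ref{s4} discusses the limits of the results. Longer computations are collected in Appendices \ref{A} and \ref{B}.

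\section{The problem for the curvature perturbation}\label{s2}

\subsection{The projectile and the target}

Let $u=t-x$, $v=t+x$, and let $y=(y_1,y_2)$, $\rho=|y|$. The projectile creates the metric
\begin{equation}\label{pp}
ds^2=-du\,dv-H\,du^2+dy_i^2~,\qquad H=\chi(u)f(y)~.
\end{equation}
This is an exact solution sourced by null dust with surface energy density $f_{,ii}/16\pi G$. The function $\chi\geq0$ is smooth, has unit integral and is supported in $0<u<\epsilon$. We take $\epsilon\to0$ after linearizing in $M$. The profile $f$ is smooth and its derivatives are bounded.

The target moves along the line $x=y=0$. As in \cite{FT}, we impose
\begin{equation}\label{f0}
f(0)=f_{,i}(0)=0~.
\end{equation}
A linear function added to $f$ does not change the curvature. At $\epsilon\to0$ it amounts to a null rotation and a translation of the region $u>0$. Thus (\ref{f0}) means that this region is described in the final rest frame of the target. For a null particle at $y=b$,
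\begin{equation}\label{AS}
f=8GE\left(\ln\frac{|y-b|}{|b|}+\frac{b\cdot y}{b^2}\right).
\end{equation}
We treat it as the limit of smooth beams whose profiles differ from (\ref{AS}) only in a small disc around $b$.

We use the frame
\begin{equation}
l=\partial_v~,\qquad n=2(\partial_u-H\partial_v)~,\qquad m=(\partial_1+i\partial_2)/\sqrt2~,
\end{equation}
with $l\cdot n=-1$ and $m\cdot\bar m=1$. We write $\partial_l$, $\partial_m$, $\partial_{\bar m}$ for derivatives along these vectors, $\eta=(y_1+iy_2)/\sqrt2$, and $(A\wedge B)^{\mu\nu}=A^\mu B^\nu-B^\mu A^\nu$. The nonzero Christoffel symbols are $\Gamma^v_{uu}=H_{,u}$, $\Gamma^v_{ui}=H_{,i}$ and $\Gamma^i_{uu}=H_{,i}/2$. They imply three properties.

\begin{enumerate}
\item[(i)] The vector $l$ and the bivectors $l\wedge\partial_i$ are covariantly constant. The whole frame is parallel along $l$, $m$ and $\bar m$.
\item[(ii)] By (\ref{f0}), the line $x=y=0$ is a geodesic with velocity $V=\partial_t$, and the frame is parallel along it.
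\item[(iii)] The Riemann tensor is $2H_{,ij}\,(l\wedge\partial_i)\otimes(l\wedge\partial_j)$. It vanishes, with all its covariant derivatives, when either pair of its indices is contracted with $l\wedge\partial_k$, $\partial_1\wedge\partial_2$ or $l\wedge n$.
\end{enumerate}

\subsection{An equation for one component of the curvature}\label{s22}

Let $T^{\mu\nu}$ be the conserved stress-energy tensor of the target, and let $\delta R_{\mu\nu\rho\sigma}$ be the linear perturbation of the curvature which it causes. Define
\begin{equation}
\psi=\delta R_{\mu\nu\rho\sigma}\,l^\mu m^\nu l^\rho m^\sigma~.
\end{equation}
This is the Weyl scalar $\Psi_0$. It is gauge invariant by (iii). The linearized Einstein equations give
\begin{equation}\label{teuk}
\left(-4\partial_u\partial_v+4H\partial_v^2+\partial_i^2\right)\psi=8\pi G\,J~,\qquad
J=\partial_l^2T_{mm}-2\partial_l\partial_mT_{lm}+\partial_m^2T_{ll}~.
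\end{equation}
This is the analogue of the Teukolsky equation \cite{Teukolsky}; for vacuum pp-waves see also \cite{Araneda}. Appendix \ref{A} derives it with the null dust present. The recoil of the projectile is included in that derivation and drops out of $J$. Equation (\ref{teuk}) is exact in $H$.

\subsection{A conserved source with Kerr multipoles}\label{s23}

Let $M\vec a$ be the angular momentum of the target, and put
\begin{equation}
\alpha=a_x~,\qquad \beta=(a_1+ia_2)/\sqrt2~,\qquad y_c=\hat x\times\vec a~.
\end{equation}
The centre of the Kerr field will be at $y=y_c$. The usual impact parameter is therefore $b-y_c$. The spin tensor taken about the line $y=0$ is
\begin{equation}\label{S}
S=M(\alpha\,\partial_1\wedge\partial_2-2\,l\wedge y_c)=S_++S_-~,\qquad S_-=\bar S_+~,
\end{equation}
\begin{equation}\label{Sp}
S_+=M\left[\frac\alpha2\,(\partial_1\wedge\partial_2+i\,l\wedge n)-2i\beta\,l\wedge\bar m\right].
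\end{equation}
It satisfies $S^{\mu\nu}l_\nu=0$, a null version of the spin condition of \cite{OKS}. Pole-dipole particles in pp-waves were studied in \cite{Andrzejewski}. We also need the complex null vector
\begin{equation}
w=2i(\alpha\,l+\beta\,\bar m)~.
\end{equation}

We define $T^{\mu\nu}$ by its action on a test field $h_{\mu\nu}$:
\begin{multline}\label{T}
\int T^{\mu\nu}h_{\mu\nu}\sqrt{-g}\,d^4x=\int d\tau\Big\{MV^\mu V^\nu h_{\mu\nu}+S^{\rho\mu}V^\nu\nabla_\rho h_{\mu\nu}\\
-\frac1{2M}\sum_{j\geq2}\frac1{j!}\Big[(w\cdot\nabla)^{j-2}\delta R(S_+,S_+)+(\bar w\cdot\nabla)^{j-2}\delta R(S_-,S_-)\Big]\Big\}~.
\end{multline}
The integral runs along $x=y=0$. Here $\delta R$ is the Riemann tensor linearized in $h$, and $\delta R(B,B)=\delta R_{\mu\nu\rho\sigma}B^{\mu\nu}B^{\rho\sigma}$. The derivatives act on this tensor before the contraction. The tensor $T^{\mu\nu}$ is real, and its $j$-th term is of order $a^j$. Until Section \ref{s32} all expressions are understood as power series in $\vec a$. The idea of generating Kerr multipoles by coupling each chiral half of the curvature along a complex displacement comes from \cite{worldsheet}. What is needed here is the particular null displacement $w$.

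\emph{The tensor (\ref{T}) is exactly conserved in the metric (\ref{pp}), at every order in spin.} To see this, we show that (\ref{T}) vanishes for $h={\cal L}_\xi g$ with compactly supported $\xi$.

The first two terms are the pole-dipole source. They are conserved if the Mathisson--Papapetrou equations hold,
\begin{equation}
\frac{Dp^\mu}{d\tau}=-\frac12R^\mu{}_{\nu\rho\sigma}V^\nu S^{\rho\sigma}~,\qquad \frac{DS}{d\tau}=p\wedge V~,
\end{equation}
with $p=MV$. The left sides vanish by (ii). The force vanishes by (iii) and (\ref{S}), and $p\wedge V=0$.

In the other terms $\delta R={\cal L}_\xi R$. Each term of ${\cal L}_\xi R$ replaces at most one of the four indices of the background curvature, and further derivatives do not change this. So one pair of indices is always contracted with $S_\pm$, and the result is zero by (iii). This completes the proof.

The source in (\ref{teuk}) is computed in Appendix \ref{A}. It is the same before, inside and after the wave:
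\begin{equation}\label{J}
J=\frac M4\,\cD\,\delta(x)\delta^{(2)}(y)~,\qquad \cD=\partial_m^2-\partial_m\cB+\cB^2g(-W)~,
\end{equation}
\begin{equation}\label{BW}
\cB=i\partial_x(\alpha\partial_m-\beta\partial_x)~,\qquad W=i(\alpha\partial_x+2\beta\partial_{\bar m})~,\qquad g(\xi)=\frac{e^\xi-1-\xi}{\xi^2}~.
\end{equation}
In flat space the stationary solution of (\ref{teuk}) is the distribution
\begin{equation}\label{psiK}
\psi_K(x,y)=-\frac{GM}2\,\cD\,\frac1r~,\qquad r^2=x^2+\rho^2~.
\end{equation}
The spatial Laplacian is $\Delta=\partial_x^2+2\partial_m\partial_{\bar m}$, so $\partial_mW=\cB+i\beta\Delta$. Hence $\cD=\partial_m^2e^{-W}$ modulo $\Delta$. Away from $r=0$ this gives
\begin{equation}\label{kerr}
\psi_K=-\frac{3GM}2\,\frac{(\eta-2i\beta)^2}{\left[(x-i\alpha)^2+2(\eta-2i\beta)\bar\eta\right]^{5/2}}~.
\end{equation}
This is the field of a point mass translated to the complex point $y_c+i\vec a$, which is the linearized Kerr field centred at $y_c$ \cite{NJ}. A stationary vacuum curvature that decays at infinity is the Hessian of a complex harmonic potential, and $\psi$ determines this potential. Therefore (\ref{T}) has all the Kerr multipoles, both before and after the collision.

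\subsection{Cauchy data behind the front}

There is no incoming radiation, so $\psi=\psi_K$ at $u<0$. Inside the wave put $v'=v+\Theta(u)f(y)$, where $\Theta(u)=\int_0^u\chi$. The operator in (\ref{teuk}) becomes
\begin{equation}
-4\partial_u\partial_{v'}+(\partial_i+\Theta f_{,i}\partial_{v'})^2~.
\end{equation}
The large function $\chi$ has disappeared, and by (\ref{J}) it is absent from the source as well. After a Fourier transform in $v'$ we have a Schr\"odinger equation in the time $u$. Its coefficients and source are bounded uniformly in $\epsilon$. So the solution, as a distribution in $y$, changes by $O(\epsilon)$ across the wave.

Just behind the front we thus have $\psi=\psi_K(x+f/2,y)$, where $x=v/2$. This is the shift of \cite{tHooft}, with no additional term from the multipoles. At $u>0$ write $\psi=\psi_K+\psi_{\rm rad}$. Then
\begin{equation}\label{cauchy}
\Box\psi_{\rm rad}=0~,\quad u>0~;\qquad
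\psi_{\rm rad}=\psi_K(x+f/2,y)-\psi_K(x,y)~,\quad u=0~.
\end{equation}

\section{Gravitational effects in collisions with a rotating target}\label{s3}

\subsection{Solution of the Cauchy problem}

The retarded solution of (\ref{cauchy}) is
\begin{equation}\label{kirch}
\psi_{\rm rad}(u,v,y)=\frac1{\pi u}\int d^2y'\;\partial_v\psi_{\rm rad}\Big(0,\,v-\frac{|y-y'|^2}u,\,y'\Big)~.
\end{equation}
Its Fourier transform in $v$ is the free Schr\"odinger evolution.

Let the observer be in the direction $\vec e=(\cos\theta,\sin\theta\cos\varphi,\sin\theta\sin\varphi)$, $\theta\neq0$, and put
\begin{equation}
U=t-r~,\qquad s=\sin(\theta/2)~,\qquad c=\cos(\theta/2)~.
\end{equation}
At $r\to\infty$ and fixed $U$ one has $u\simeq2rs^2$. The second argument in (\ref{kirch}) tends to $(U+e_\perp\cdot y')/s^2$. The limit can be taken under the integral, because at each order in spin $\psi_K=O(\rho^{-3})$ and $\partial_x\psi_K=O(\rho^{-4})$ at large $\rho$, uniformly in $x$. The stationary part $\psi_K$ does not contribute at order $1/r$. Hence
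\begin{equation}\label{far}
r\psi\to\frac1{2\pi}\,\partial_U\!\int d^2y\,\big[\psi_K(X_0+f/2,y)-\psi_K(X_0,y)\big]~,\qquad
X_0=\frac{U+e_\perp\cdot y}{2s^2}~.
\end{equation}

Let $\cH=r(h_+-ih_\times)$ be the complex strain in the basis $\hat\theta,\hat\varphi$. For an outgoing wave $\psi=-\frac12p^\mu p^\nu\partial_U^2h_{\mu\nu}$, where $p=(\partial_lU)\,m-(\partial_mU)\,l$. The projection of $p$ on the sphere is $-s^2e^{i\varphi}(\hat\theta-i\hat\varphi)/\sqrt2$. So
\begin{equation}
r\psi\to-\tfrac12s^4e^{2i\varphi}\,\partial_U^2\cH~.
\end{equation}
The news $\partial_U\cH$ and the integral in (\ref{far}) both vanish at $U\to-\infty$. \emph{To first order in $M$ and to all orders in $f$ and $\vec a$, the news is therefore}
\begin{equation}\label{main}
\boxed{\;\partial_U\cH=-\frac{e^{-2i\varphi}}{\pi s^4}\int d^2y\,\big[\psi_K(X_0+f/2,y)-\psi_K(X_0,y)\big]~.\;}
\end{equation}
This is an identity between distributions in $U$, with $\psi_K$ given by (\ref{psiK}). Near $y=b$ the integrand is bounded whatever the value of $f$. So the limit to the point particle (\ref{AS}) exists by dominated convergence.

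To obtain the news in the initial rest frame, restore the linear part $f_1$ of the profile. That is, add $f_1/2$ to the first argument of both terms in (\ref{main}).

We also need the spectrum $\tilde\cH(\omega)=\int dU\,e^{i\omega U}\cH$. Let $\hat\psi_K(k_x,y)$ be the Fourier transform of $\psi_K$ in $x$, and $\tilde\psi_K(\vec k)$ the transform in $x$ and $y$, with kernel $e^{-i\vec k\cdot\vec x}$. Then for $\omega\neq0$
\begin{equation}\label{freq}
\tilde\cH=\frac{4ie^{-2i\varphi}}{\pi k_x}\int d^2y\,e^{-ik_\perp\cdot y}\left(e^{ik_xf/2}-1\right)\hat\psi_K(k_x,y)~,\qquad
\vec k=\omega(\vec e-\hat x)~.
\end{equation}
Note that $k_x=-2\omega s^2$ and $\vec k^{\,2}=4\omega^2s^2$.

\subsection{Radiation away from the light cone of the collision}\label{s32}

The Fourier transform in $U$ of the second term in (\ref{main}) is proportional to $\tilde\psi_K(\omega(\vec e-\hat x))$. At order $a^j$ this is a multiple of $\omega^j$, so that term is supported at $U=0$.

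The first term is an integral over the surface
\begin{equation}
x=X(y)\equiv\frac{U+e_\perp\cdot y}{2s^2}+\frac{f(y)}2~.
\end{equation}
If $U\neq0$, this surface stays at a positive distance $d(U,\vec e\,)=\inf_y(X^2+\rho^2)^{1/2}$ from the origin. We can then use (\ref{kerr}), and obtain
\begin{equation}\label{sum}
\boxed{\;\partial_U\cH=\frac{3GM\,e^{-2i\varphi}}{2\pi s^4}\int d^2y\;
\frac{(\eta-2i\beta)^2}{\left[(X-i\alpha)^2+2(\eta-2i\beta)\bar\eta\right]^{5/2}}~,\qquad U\neq0~.\;}
\end{equation}
The energy flux per unit solid angle is $|\partial_U\cH|^2/16\pi G$.

\emph{Equation (\ref{sum}) holds order by order in spin for every $U\neq0$. The series converges to the integral, with the principal branch of the power, whenever $d>(1+\sqrt2)|\vec a|$.} Indeed, replace $\vec a$ by $\lambda\vec a$ with complex $\lambda$, and put $R^2=X^2+\rho^2$. The bracket in (\ref{sum}) becomes
\begin{equation}
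R^2-2i\lambda(\alpha X+2\beta\bar\eta)-\lambda^2\alpha^2~.
\end{equation}
By the Cauchy--Schwarz inequality its real part is at least $R^2-2|\lambda||\vec a|R-|\lambda|^2\vec a^{\,2}$. Under the stated condition this exceeds a positive multiple of $R^2$ in a disc $|\lambda|\leq\lambda_0$ with $\lambda_0>1$. In that disc the integrand is holomorphic in $\lambda$ and bounded by a multiple of $(d^2+\rho^2)^{-3/2}$. So the integral is holomorphic there too, and its Taylor series converges at $\lambda=1$.

The multipoles do not fix the source uniquely, since one may add contact terms which act only while the target is on the front. \emph{The curvature $\partial_U^2\cH$ at $U\neq0$ does not depend on this choice.} Suppose that $J$ is changed by a distribution supported at the collision event. The retarded field of this change lies on the light cone $U=0$. Suppose also that the target leaves this event with other constant multipoles or another constant velocity. The retarded field of such a half-line source vanishes outside the cone. Inside the cone it is the stationary field, which has no $1/r$ part. Thus only the incoming field (\ref{kerr}) enters at $U\neq0$.

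For $\vec a=0$ and in the initial rest frame, (\ref{sum}) is the $U$-derivative of Eq.~(18) of \cite{BEHJP}. The overall sign differs because of the signature used there.

\subsection{Polarization and radiated momentum}

If the spin is along the collision axis, then $\beta=0$ and $\cD=\partial_m^2e^{-i\alpha\partial_x}$ exactly. Equation (\ref{freq}) gives
\begin{equation}\label{long}
\tilde\cH(\omega)=e^{-2\alpha\omega s^2}\,\tilde\cH(\omega)\big|_{\vec a=0}
\end{equation}
for any profile and any energy. The two signs of $\omega$ describe the two circular polarizations. Put $I_\pm=\int d\varphi\,|\tilde\cH(\pm\omega)|^2$ for $\omega>0$.

For a null particle choose $b$ along the $y_1$ axis. At $\vec a=0$ the reflection $\varphi\to-\varphi$ takes $\cH$ to its complex conjugate, so $I_+=I_-$. With spin, the degree of circular polarization is therefore
\begin{equation}
\frac{I_+-I_-}{I_++I_-}=-\tanh\left(4\alpha\omega\sin^2\frac\theta2\right).
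\end{equation}
It does not depend on $E$ or $b$.

Consider next the radiated light-cone momentum $P^u=P^t-P^x$ for a general direction of the spin. It is the same in the initial and final rest frames. Since $d^3k=2s^2\omega^2d\omega\,d\Omega$, we have $P^u=(32\pi^2G)^{-1}\int d^3k\,|\tilde\cH|^2$. Parseval's identity in $k_\perp$ then gives
\begin{equation}
P^u=\frac8{\pi^2G}\int\frac{dk_x}{k_x^2}\int d^2y\,\sin^2\Big(\frac{k_xf}4\Big)\,|\hat\psi_K|^2~.
\end{equation}
Let $\mu=|k_x|$, let $\vartheta$ be the polar angle of $y$, and write $K_j=K_j(\mu\rho)$ for the modified Bessel functions. The transform of $1/r$ in $x$ is $2K_0$, so
\begin{equation}
\hat\psi_K=-\frac{GM\mu^2}2\,e^{2i\vartheta}\left[(1+\alpha k_x)K_2+i\sqrt2\,\beta\mu\,e^{-i\vartheta}K_1\right]+O(a^2)~.
\end{equation}
The term with $\alpha$ is odd in $k_x$ and cancels. We obtain, to all orders in $E$,
\begin{equation}\label{P}
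P^u=\frac{4GM^2}{\pi^2}\int_0^\infty\!\mu^2d\mu\int d^2y\,\sin^2\Big(\frac{\mu f}4\Big)
\left[K_2^2+2\mu K_1K_2\,\frac{(\hat x\times\vec a)\cdot y}\rho\right]+O(a^2)~.
\end{equation}
The integral over $y$ is to be done first. The first term is the spinless result of \cite{Saavedra,BEHJP}. The second is its spin correction, with $b$ measured from $y=0$.

\subsection{The spherical shockwave}\label{s34}

The singular part of (\ref{main}) at $U=0$ comes from an arbitrarily small neighbourhood of $x=y=0$. The term of order $a^j$ in $\psi_K$ is a homogeneous distribution of degree $-3-j$. Expand $\psi_K(x+f/2,y)$ in powers of $f$, and $f$ in powers of $y$. By (\ref{f0}), each factor $y^p\partial_x$ has $p\geq2$ and raises the degree by $p-1$. The Taylor remainder is thus as smooth as desired when enough terms are kept. It follows that the singular part has the large-$|\omega|$ expansion
\begin{equation}\label{asym}
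\tilde\cH\sim\frac{4ie^{-2i\varphi}}{\pi k_x}\left[\exp\Big(\frac i2k_x\,f(i\partial_{k_\perp})\Big)-1\right]\tilde\psi_K(\vec k)~,
\end{equation}
where $f$ stands for its Taylor series at $y=0$.

A term of order $a^j$ containing derivatives of $f$ of orders $p_1,\dots,p_q$ is proportional to
\begin{equation}
\omega^{\,j-1-\sum_i(p_i-1)}~.
\end{equation}
So only finitely many terms contribute to any given singularity. \emph{At each order in spin the leading singularity is exactly linear in $f_{,ij}(0)$.} In the final rest frame it has no corrections nonlinear in the energy.

Assume that the target misses the matter of the shell, so that $f_{,ii}(0)=0$. Put $f_{mm}=\partial_m^2f(0)$ and $f_{\bar m\bar m}=\bar f_{mm}$. Appendix \ref{B} evaluates the leading terms:
\begin{equation}\label{shock}
\boxed{\;\tilde\cH\simeq\frac{GM}{\omega^2s^2}\left(c^4e^{2i\varphi}f_{\bar m\bar m}\,F+s^4e^{-2i\varphi}f_{mm}\,e^\xi\right),\;}
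\end{equation}
\begin{equation}\label{F}
F=e^\xi\Big(1+z+\frac{z^2}2\Big)+z^3\big(g'(\xi)+\xi g''(\xi)\big)+\frac{z^4}2\,g''(\xi)~,
\end{equation}
\begin{equation}
\xi=\vec a\cdot\vec k-ik_\perp\cdot y_c~,\qquad z=-2\sqrt2\,\omega\beta\,e^{-i\varphi}\tan\frac\theta2~.
\end{equation}
The omitted terms of order $a^j$ are $O(\omega^{j-3})$. The phase $e^{-ik_\perp\cdot y_c}$ only moves the origin of $U$ to the light cone of the Kerr centre.

Equation (\ref{shock}) provides a test of the source (\ref{T}). We have $g'+\xi g''=\frac16+\frac\xi6+O(\xi^2)$ and $g''=\frac1{12}+O(\xi)$. Therefore
\begin{equation}
F=e^{\xi+z}+O(a^5)~,
\end{equation}
\begin{equation}\label{expo}
\xi+z+ik_\perp\cdot y_c=-\omega\,\vec a\cdot\left[(\vec e+\hat x)\tan^2\frac\theta2+2i\hat\varphi\tan\frac\theta2\right].
\end{equation}
The exponents (\ref{expo}) and $\vec a\cdot\vec k$ are those of the helicity-preserving and helicity-reversing Compton amplitudes of \cite{GOV}. These amplitudes are known to agree with Kerr perturbation theory through fourth order in spin \cite{BGKV}. They were not used in constructing (\ref{T}).

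For a null particle with $b$ along the $y_1$ axis, $f_{mm}=-8GE/b^2$. The jumps at $U=0$ are read from $\tilde\cH\sim i[\cH]/\omega-[\partial_U\cH]/\omega^2$. Without spin the strain is continuous, and
\begin{equation}\label{jump0}
[\partial_U\cH]=\frac{8G^2ME}{b^2s^2}\left(c^4e^{2i\varphi}+s^4e^{-2i\varphi}\right).
\end{equation}
This is the angular dependence found in \cite{FT}, which is thus exact in $E$ in the final rest frame. The normalization printed there is larger by $(2\pi)^2$. Ours agrees with the standard Compton amplitudes $GMc^4/s^2$ and $GMs^2$.

At first order in spin the strain itself jumps. With $U$ measured from the light cone of the Kerr centre,
\begin{equation}\label{jump1}
[\cH]=-\frac{8iG^2ME}{b^2}\;\vec a\cdot\left[c^2e^{2i\varphi}\Big(\vec e+\hat x+2i\hat\varphi\cot\frac\theta2\Big)-s^2e^{-2i\varphi}(\vec e-\hat x)\right].
\end{equation}
The curvature of the spherical shockwave then contains $\delta'(U)$, in addition to the $\delta(U)$ of the spinless case.

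\section{Discussion}\label{s4}

We have found the radiation from a fixed-target collision with a Kerr particle, with no expansion in $GE/|b|$ and with all spin multipoles kept. Two facts make this possible. One component of the curvature obeys a scalar equation in the field of the projectile. The Kerr multipoles, when referred to the line $y=0$, feel no force or torque from that field.

The result has two parts of different status. The curvature away from the cone $U=0$ is fixed by the incoming Kerr field at every order in spin. The terms supported on the cone are exact for the source (\ref{T}), but they can be changed by couplings quadratic in the curvature. By the usual power counting \cite{LS,BGKV} such couplings start at order $a^4$. We checked the leading amplitude through that order. We do not claim that the cone terms at order $a^5$ and beyond are those of a real black hole. The same reservation applies to (\ref{long}) and to the polarization formula at those orders.

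The calculation is of first order in $M$. We expect it to describe a compact body when $GM\ll|b|$ and $G^2ME\ll b^2$, and on time scales long compared with $GM$. For a black hole $|\vec a|\leq GM$, so the spin terms are not parametrically larger than the omitted terms of higher order in $M$. They are distinguished from those terms by their dependence on $\vec a$.

The forward direction must be excluded. The amplitude (\ref{jump0}) grows as $\theta^{-2}$ at every energy, so resummation in $E$ does not remove the forward singularity found in \cite{FT}. Resolving it, and resolving the spherical shockwave on the scale of the horizon, remain open problems for this method.

\appendix

\section{Derivations for Sections \ref{s22} and \ref{s23}}\label{A}

In any spacetime the Bianchi identities give
\begin{equation}\label{wave}
\Box R_{abcd}=\nabla_a\nabla_cR_{bd}-\nabla_a\nabla_dR_{bc}-\nabla_b\nabla_cR_{ad}+\nabla_b\nabla_dR_{ac}+Q_{abcd}~,
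\end{equation}
where $Q$ is a sum of contractions of two Riemann tensors. Linearize (\ref{wave}) about (\ref{pp}) and contract with $l^am^bl^cm^d$. There are three kinds of terms.

In the first kind, the variation falls on a connection or on the inverse metric in $\Box$. It replaces at most one of the indices $a,b,c,d$ of the background curvature. So the Riemann tensor keeps a pair contracted with $l\wedge m$, or the Ricci tensor, which is proportional to $l_\mu l_\nu$, keeps an index contracted with $l$ or $m$. These terms vanish.

The second kind comes from $Q$. By (iii) a background curvature supplies two factors of $l$, and the contraction supplies two more. Since $l$ is orthogonal to $l$ and $\partial_i$, all four must be contracted with $\delta R_{abcd}$, which gives zero. Terms with two background curvatures and one metric perturbation have six factors of $l$ and only two available indices. They vanish too.

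In the third kind the variation falls on the differentiated curvature. By (i) these terms give
\begin{equation}
\Box\psi=\partial_l^2\,\delta R_{mm}-2\partial_l\partial_m\,\delta R_{lm}+\partial_m^2\,\delta R_{ll}~.
\end{equation}
The stress-energy tensor of null dust is the square of a null vector which is proportional to $l$ in the background. Its variation therefore has the form $l_{(\mu}Y_{\nu)}$. Neither this variation nor a multiple of $g_{\mu\nu}$ has $ll$, $lm$ or $mm$ components. So these components of $\delta R_{\mu\nu}$ equal those of $8\pi GT_{\mu\nu}$, and (\ref{teuk}) follows.

To compute $J$ we use the adjoint operator, as in \cite{Wald}. For a test function $\Phi$, the integral $\int\Phi J\sqrt{-g}\,d^4x$ equals (\ref{T}) evaluated on
\begin{equation}
h_{\mu\nu}=\varepsilon_\mu\varepsilon_\nu\Phi~,\qquad \varepsilon_\mu=m_\mu\partial_l-l_\mu\partial_m~.
\end{equation}
The derivatives here act only on $\Phi$. Note that $l^\mu h_{\mu\nu}=0$ and $V^\mu\varepsilon_\mu=\partial_m/2$.

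For a bivector $B$ put $\langle B\rangle=B^{\rho\mu}\varepsilon_\mu\partial_\rho$. Then
\begin{equation}
\langle\partial_1\wedge\partial_2\rangle=i\partial_l\partial_m~,\qquad
\langle l\wedge n\rangle=\partial_l\partial_m~,\qquad
\langle l\wedge\bar m\rangle=\partial_l^2~,\qquad
\langle l\wedge m\rangle=0~.
\end{equation}
From (\ref{S}) and (\ref{Sp}),
\begin{equation}
\langle S\rangle=\langle S_+\rangle=\frac M2\,\cB~,\qquad \langle S_-\rangle=0~,\qquad
\cB=2i\partial_l(\alpha\partial_m-2\beta\partial_l)~.
\end{equation}

For $B=S_\pm$ the linearized Riemann tensor satisfies
\begin{equation}\label{dR}
\delta R(B,B)=-2B^{\rho\mu}B^{\sigma\nu}\nabla_\rho\nabla_\sigma h_{\mu\nu}=-2\langle B\rangle^2\Phi~.
\end{equation}
The terms of $\delta R$ which contain the background curvature keep one of its pairs of indices, and vanish by (iii). A derivative along $n$ occurs in (\ref{dR}) only together with $l^\mu h_{\mu\nu}=0$. All other derivatives, including those along $w$ and $\bar w$, leave the frame parallel by (i). Hence $H$ does not appear, and
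\begin{equation}
\int\Phi J\sqrt{-g}\,d^4x=\frac M4\int d\tau\left[\partial_m^2+\partial_m\cB+\cB^2g(w\cdot\partial)\right]\Phi~.
\end{equation}
Integrate by parts, and use $\partial_l=\partial_x/2$ on functions of $x$ and $y$. This gives (\ref{J}) and (\ref{BW}).

\section{The amplitude of the spherical shockwave}\label{B}

Put $\kappa=(k_1+ik_2)/\sqrt2$ and $D=\vec k^{\,2}=k_x^2+2\kappa\bar\kappa$. Under the Fourier transform,
\begin{equation}
\partial_m\to i\kappa~,\qquad -W\to\xi=\alpha k_x+2\beta\bar\kappa~,\qquad \cB\to-i(\kappa\xi-\beta D)~.
\end{equation}
This $\xi$ is the one of Section \ref{s34}. Equation (\ref{psiK}) becomes $\tilde\psi_K=2\pi GM\,Z$, where
\begin{equation}
Z=\frac{\kappa^2+\kappa(\kappa\xi-\beta D)+(\kappa\xi-\beta D)^2g}{D}
=\frac{\kappa^2e^\xi}D-\beta\kappa(1+2\xi g)+\beta^2Dg~,
\end{equation}
and $g=g(\xi)$.

The quadratic part of $f$ is $\frac12(f_{\bar m\bar m}\eta^2+f_{mm}\bar\eta^2)$. In (\ref{asym}) one has $\eta\to i\partial_{\bar\kappa}$ and $\bar\eta\to i\partial_\kappa$. So the leading terms are
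\begin{equation}\label{lead}
\tilde\cH\simeq2GM\,e^{-2i\varphi}\left(f_{\bar m\bar m}\,\partial_{\bar\kappa}^2+f_{mm}\,\partial_\kappa^2\right)Z~.
\end{equation}
The variable $\xi$ does not depend on $\kappa$, and the last two terms of $Z$ are linear in $\kappa$. Hence
\begin{equation}
\partial_\kappa^2Z=\frac{2k_x^4}{D^3}\,e^\xi~.
\end{equation}
Next use $\partial_{\bar\kappa}\xi=2\beta$ and $\partial_{\bar\kappa}D=2\kappa$, and put $z=-\beta D/\kappa$. Then
\begin{equation}
\partial_{\bar\kappa}^2Z=\frac{8\kappa^4}{D^3}\,e^\xi\Big(1+z+\frac{z^2}2\Big)-8\beta^3\kappa\,(g'+\xi g'')+4\beta^4Dg''=\frac{8\kappa^4}{D^3}\,F~,
\end{equation}
with $F$ given by (\ref{F}). Finally substitute $k_x=-2\omega s^2$, $\kappa=\sqrt2\,\omega sc\,e^{i\varphi}$ and $D=4\omega^2s^2$ into (\ref{lead}). The result is (\ref{shock}).

\begin{thebibliography}{99}
\bibitem{AS} P.C. Aichelburg and R.U. Sexl, Gen. Rel. Grav. {\bf 2} (1971) 303.
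\bibitem{tHooft} T. Dray and G. 't Hooft, Nucl. Phys. B {\bf 253} (1985) 173; G. 't Hooft, Phys. Lett. B {\bf 198} (1987) 61.
\bibitem{FT} D.V. Fursaev and V.A. Tainov, \emph{Gravitational Waves in High Energy Fixed-Target Collisions}, arXiv:2605.10749.
\bibitem{BEHJP} L. Bohnenblust, C.J. Eriksen, J. Hoogeveen, G.U. Jakobsen and J. Plefka, \emph{Exact Gravitational Bremsstrahlung of a High-Energy Massless--Massive Particle Collision}, arXiv:2612.11900.
\bibitem{Saavedra} M. Saavedra, \emph{The Classical Gravitational Impulse at High Energies}, arXiv:2605.18544.
\bibitem{DEath} P.D. D'Eath, Phys. Rev. D {\bf 18} (1978) 990.
\bibitem{GV} A. Gruzinov and G. Veneziano, Class. Quant. Grav. {\bf 33} (2016) 125012.
\bibitem{Rosi} E. Rosi, \emph{Gravitational Radiation from Shockwave Scattering in the Self-Force EFT}, arXiv:2609.09378.
\bibitem{spinning} A. Brandhuber, G.R. Brown, G. Chen, J. Gowdy and G. Travaglini, arXiv:2310.04405; R. Aoude, K. Haddad, C. Heissenberg and A. Helset, arXiv:2310.05832.
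\bibitem{Alessio} F. Alessio, V. Del Duca, R. Gonzo and E. Rosi, arXiv:2601.21687.
\bibitem{Teukolsky} S.A. Teukolsky, Astrophys. J. {\bf 185} (1973) 635; M.P. Ryan, Phys. Rev. D {\bf 10} (1974) 1736.
\bibitem{Araneda} B. Araneda, \emph{Parallel spinors, pp-waves, and gravitational perturbations}, arXiv:2204.13673.
\bibitem{OKS} A. Ohashi, Phys. Rev. D {\bf 68} (2003) 044009; K. Kyrian and O. Semer\'ak, Mon. Not. Roy. Astron. Soc. {\bf 382} (2007) 1922.
\bibitem{Andrzejewski} K. Andrzejewski, \emph{Dynamics of spinning particles in pp-wave spacetimes}, arXiv:2602.24267.
\bibitem{worldsheet} A. Guevara, B. Maybee, A. Ochirov, D. O'Connell and J. Vines, \emph{A worldsheet for Kerr}, arXiv:2012.11570; see also J.-H. Kim, arXiv:2608.28736.
\bibitem{NJ} E.T. Newman and A.I. Janis, J. Math. Phys. {\bf 6} (1965) 915; E.T. Newman, J. Math. Phys. {\bf 14} (1973) 102.
\bibitem{GOV} A. Guevara, A. Ochirov and J. Vines, arXiv:1812.06895.
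\bibitem{BGKV} Y.F. Bautista, A. Guevara, C. Kavanagh and J. Vines, arXiv:2212.07965.
\bibitem{LS} M. Levi and J. Steinhoff, arXiv:1501.04956.
\bibitem{Wald} R.M. Wald, Phys. Rev. Lett. {\bf 41} (1978) 203.
\end{thebibliography}

\end{document}
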